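\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{THM}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfr{g}}
\newcommand{\mathfr}[1]{\mathfrak{#1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Nonreduced components of semisimple Hessenberg schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

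\begin{abstract}
Insko and Precup conjectured that the natural equations of a semisimple Hessenberg variety in type $A$ generate a radical ideal. We prove that this can fail at every point of an irreducible component. In fact, every positive integer is the multiplicity of a component of some semisimple Hessenberg scheme. We determine the local structure of these schemes exactly, and deduce that the Jacobian matrix of the natural equations detects neither the irreducible components nor the singular locus of the variety. We finish by showing that smooth Hessenberg varieties can acquire components of arbitrarily large multiplicity when the matrix degenerates to a semisimple one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the scheme structure of semisimple Hessenberg varieties along their irreducible components. Our main result produces components of arbitrary multiplicity. It disproves a conjecture of Insko and Precup, and it also disproves the weaker statement that these schemes are reduced on a dense open set.

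Hessenberg varieties were introduced as subvarieties of the flag variety by De Mari, Procesi, and Shayman \cite{DPS92}. Let $G=GL_n(\C)$, let $B$ be the subgroup of upper triangular matrices, and write $\fg$ and $\fb$ for their Lie algebras. A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. For $S\in\fg$, the condition $g^{-1}Sg\in H$ defines a closed subscheme $\B(S,H)$ of the flag variety $\B=G/B$, the \emph{Hessenberg scheme}. Its reduction is the \emph{Hessenberg variety}. We call both semisimple when $S$ is.

If $S$ is regular semisimple then $\B(S,H)$ is smooth \cite{DPS92}. Repeated eigenvalues change the picture. The variety is still paved by affine cells \cite{Tym06,Pre13}, but it may be singular and have components of several dimensions. Prompted by questions of Tymoczko \cite{Tym06b}, Insko and Precup \cite{IP} found the irreducible components and the singular locus when $H$ is the standard Hessenberg space. For other Hessenberg spaces they applied the Jacobian criterion to the equations of $\B(S,H)$ on coordinate patches. This method requires the equations to generate a radical ideal. They showed that they do for the standard Hessenberg space, checked all cases with $n\le5$, and conjectured that they always do \cite[Conjecture 5.4]{IP}. In other words, every semisimple Hessenberg scheme in type $A$ should be reduced.

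Later work supported the conjecture. Escobar, Precup, and Shareshian proved reducedness for Hessenberg schemes of codimension one \cite{EPS}, and Goldin and Precup proved it when $S$ has an eigenvalue of multiplicity $n-1$ \cite{GP24}. Nonreduced Hessenberg schemes do occur for nilpotent matrices, and the examples of \cite{GP25} arise as flat limits of reduced semisimple ones.

The geometric applications need less than the full conjecture. They lead to the following questions, where $S$ is semisimple.
\begin{itemize}
\item Is $\B(S,H)$ reduced at a general point of each irreducible component?
\item Does the Jacobian criterion, applied to the natural equations, find the smooth points of the Hessenberg variety, at least on a dense open set?
\end{itemize}
A positive answer would reduce the classification of irreducible components to linear algebra. They would be the closures of those cells whose dimension equals that of the tangent space of $\B(S,H)$ at a general point of the cell. We show that both answers are negative.

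\begin{THM}
Let $m\ge2$ and $n=10m+14$. There exist a semisimple $S\in\mathfrak{gl}_n(\C)$, a Hessenberg space $H$, and an irreducible component $\cZ$ of $\B(S,H)$ with the following property. Near a general point of $\cZ$, the scheme $\B(S,H)$ is defined by the square of the ideal of $\cZ$ inside a smooth variety of dimension $\dim(\cZ)+m-1$. In particular, $\cZ$ has multiplicity $m$, and $\B(S,H)$ is nonreduced at every point of $\cZ$.
\end{THM}

This is Corollary~\ref{cor: multiplicity}, a special case of the local description in Theorem~\ref{thm: local structure}. The Hessenberg spaces we use consist of block Hessenberg matrices and contain the standard Hessenberg space, so the corresponding regular semisimple varieties are connected. We do not obtain a classification of the components of all semisimple Hessenberg varieties. The theorem shows that the tangent space test just described cannot supply one.

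The proof has two steps. One eigenvalue of high multiplicity imposes a rank condition on a product of matrices. Locally this condition has two smooth branches, with equations $y_ix_j=0$. We then add eigenvalues of multiplicity two, each of which contributes one equation. These equations vanish on a subvariety lying in both branches, and they are general enough in the normal directions to force the $x_j$ and the $y_i$ to generate the same ideal. The second step uses the transfer function of a linear system. The idea that such a function is controlled by reachability and observability is due to Kalman \cite{Kal63}; we prove the case we need directly. Our use of patches follows \cite{IY12,ADGH18,IP}.

Section~\ref{sec: background} fixes notation and computes the equations of a patch for block Hessenberg spaces. Section~\ref{sec: components} contains the construction and the proof of the main theorem. In Section~\ref{sec: singular} we compare the singular loci of the scheme and the variety. Section~\ref{sec: examples} writes out the smallest case and applies it to degenerations of regular semisimple Hessenberg varieties.

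\section{Background and Notation}\label{sec: background}

All schemes are of finite type over $\C$. We write $\cI_Z$ for the ideal sheaf of a closed subscheme $Z$ when the ambient scheme is clear. The \emph{multiplicity} of an irreducible component $Z$ of a scheme $\X$ is the length of the local ring $\cO_{\X,Z}$ at the generic point of $Z$. If this length exceeds one, then $\X$ is nonreduced at every point of $Z$, since a localization of a reduced ring is reduced.

\subsection{Hessenberg schemes and patches}
Let $U^-$ be the group of lower triangular unipotent matrices, which we identify with the open subset $U^-B/B$ of $\B$. For a diagonal matrix $S$, the \emph{patch} of $\B(S,H)$ at the standard flag is the open subscheme
\[
\N(S,H)=\{u\in U^-: u^{-1}Su\in H\}.
\]
Its ideal is generated by those entries of $u^{-1}Su$ which lie in positions where all matrices of $H$ vanish. This is the ideal $I_{w,\B(S,H)}$ of \cite[Section 5]{IP} with $w$ the identity. The ideals for other $w$ are obtained by permuting the diagonal of $S$.

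Since $\B(S,H)$ is locally defined by $\dim(\fg/H)$ equations, each of its components has dimension at least $\dim(H/\fb)$. We call this number the \emph{expected dimension}.

\subsection{Layered data}
Divide the standard basis of $\C^n$ into nonempty consecutive blocks, and let
\[
\C^n=L_0\oplus L_1\oplus\cdots\oplus L_r
\]
be the resulting decomposition. We call the $L_t$ \emph{layers}. Setting $L_{r+1}=0$, we obtain a Hessenberg space
\begin{equation}\label{eq: H}
H=\{Y\in\fg: Y(L_t)\subseteq L_0\oplus\cdots\oplus L_{t+1}\text{ for all }t\}.
\end{equation}
Let $S$ be a diagonal matrix, let $S_t$ be its restriction to $L_t$, and put
\[
R_t(\lambda)=(\lambda-S_t)^{-1}.
\]
We say that $(S,H)$ is \emph{layered} if each eigenvalue of $S$ occurs in at most two layers. Let $\iota_{t,\sigma}$ be the inclusion of the $\sigma$-eigenspace of $S_t$ into $L_t$, and let $\pi_{t,\sigma}$ be the coordinate projection from $L_t$ onto that eigenspace.

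Consider the affine space of all sequences of linear maps
\[
L_0\xrightarrow{\ A_1\ }L_1\xrightarrow{\ A_2\ }\cdots\xrightarrow{\ A_r\ }L_r.
\]
For layered $(S,H)$, let $\Sigma(S,H)$ be the closed subscheme defined by the matrix equations
\begin{equation}\label{eq: layered}
\pi_{j,\sigma}\,A_j\,R_{j-1}(\sigma)\,A_{j-1}\cdots R_{i+1}(\sigma)\,A_{i+1}\,\iota_{i,\sigma}=0,
\end{equation}
one for each eigenvalue $\sigma$ that occurs in two layers $L_i$ and $L_j$ with $i<j$.

\begin{Prop}\label{prop: patch}
If $(S,H)$ is layered, then $\N(S,H)\cong\Sigma(S,H)\times\A^{N+N'}$ as schemes. Here $N=\sum_t\binom{\dim L_t}{2}$, and $N'$ is the total number of scalar equations in \eqref{eq: layered}.
\end{Prop}

\begin{proof}
We work with points over an arbitrary commutative $\C$-algebra. Each $u\in U^-$ is uniquely a product $g^{-1}\ell$, where $\ell\in U^-$ is block diagonal and $g\in U^-$ has identity diagonal blocks. The space $H$ is stable under conjugation by $\ell$. Hence $\ell$ contributes a factor $\A^N$, and the remaining condition is that $Y=gSg^{-1}$ lies in $H$.

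The matrix $Y$ is block lower triangular with diagonal blocks $S_t$. It lies in $H$ exactly when its only other nonzero blocks are maps $A_t:L_{t-1}\to L_t$. We must therefore describe the pairs consisting of such a matrix $Y$ and a matrix $g$ as above with $Yg=gS$.

This equation can be solved one column at a time. Let $v\in L_i$ be a basis vector with eigenvalue $\sigma$, and write $gv=\sum_{t\ge i}v_t$ with $v_t\in L_t$ and $v_i=v$. The equation $Ygv=\sigma gv$ reads
\[
(\sigma-S_t)v_t=A_tv_{t-1}\qquad(t>i).
\]
If $\sigma$ does not occur in $L_t$, this determines $v_t$. There is at most one $j>i$ such that $\sigma$ occurs in $L_j$. At that step the equation is solvable if and only if $\pi_{j,\sigma}A_jv_{j-1}=0$, which is the column of \eqref{eq: layered} indexed by $v$. When it is solvable, $\pi_{j,\sigma}v_j$ is arbitrary and the other coordinates of $v_j$ are determined. Thus the $A_t$ must satisfy \eqref{eq: layered}, and $g$ then has one free coordinate for each scalar equation.
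\end{proof}

\begin{example}
Take four layers of dimension one and $S=\operatorname{diag}(1,-1,1,-1)$. Then $H$ is the standard Hessenberg space, and $\Sigma(S,H)\subset\A^3$ is defined by $A_2A_1=A_3A_2=0$. It is the union of a plane and a line. Since $N=0$ and $N'=2$, the patch has components of dimensions $4$ and $3$, in agreement with \cite[Example 5.2]{IP}.
\end{example}

\subsection{Conormal spaces}
Let $Z$ be a closed subscheme of a smooth variety $V$, and suppose $Z$ is smooth at $z$. The \emph{conormal space} of $Z$ at $z$ is the subspace of $T_z^*V$ formed by the differentials of the functions in $\cI_Z$. We will use the following consequence of Nakayama's lemma several times.

\begin{Rem}\label{rem: Nakayama}
Functions in $\cI_Z$ whose differentials span the conormal space at $z$ generate $\cI_Z$ in a neighborhood of $z$.
\end{Rem}

We also need a standard general position statement.

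\begin{Lem}\label{lem: general position}
Let $\Omega$ be an irreducible variety, $\mathcal C$ a finite dimensional vector space, and $\gamma:\Omega\to\mathcal C$ a morphism whose image spans $\mathcal C$. Fix a subspace $U\subseteq\mathcal C$ and an integer $k\ge0$. For all $(\omega_1,\dots,\omega_k)$ in a dense open subset of $\Omega^k$,
\[
\dim\big(U+\langle\gamma(\omega_1),\dots,\gamma(\omega_k)\rangle\big)=\min\{\dim\mathcal C,\ \dim U+k\}.
\]
\end{Lem}

\begin{proof}
The condition says that a matrix has maximal rank, so it is open. It is satisfied by some $k$-tuple, because as long as the span constructed so far is a proper subspace we may choose the next $\gamma(\omega_j)$ outside it. Finally, $\Omega^k$ is irreducible.
\end{proof}

\section{Irreducible components}\label{sec: components}

In this section we construct a two-parameter family of semisimple Hessenberg schemes and determine the structure of each along a particular subvariety. Fix integers $a\ge1$ and $0\le e\le2a$, and set
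\[
k=4a+6-e.
\]
We use eight layers, with the following dimensions.
\[
\begin{array}{c|cccccccc}
t&0&1&2&3&4&5&6&7\\ \hline
\dim L_t&k&a+1&a+2&3&3&a+2&a+1&k
\end{array}
\]
Thus $n=12a+24-2e$. Let $H$ be as in \eqref{eq: H}. We name some of the standard basis vectors by writing
\[
L_2=E\oplus\langle p,q\rangle,\qquad L_3=\langle p',q_1',q_2'\rangle,\qquad L_4=\langle p_1'',p_2'',q''\rangle,
\]
where $E$ is a coordinate subspace of dimension $a$. The matrix $S$ is chosen as follows.
\begin{itemize}
\item It is zero on $E$ and on $L_5$.
\item On the other $2a+10$ basis vectors of $L_1\oplus\cdots\oplus L_6$ it has distinct nonzero eigenvalues, which we fix arbitrarily. We write $\sigma(v)$ for the eigenvalue of a basis vector $v$.
\item $S_0=S_7=\operatorname{diag}(c_1,\dots,c_k)$, where the $c_j$ are distinct from each other and from the eigenvalues above. They will be chosen in the proof of Theorem~\ref{thm: local structure}.
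\end{itemize}
The pair $(S,H)$ is layered. Let $\E$ be the affine space of all $(A_2,\dots,A_6)$, and define the following matrices of functions on $\E$:
\begin{align*}
X&=A_3|_E:E\to L_3,\\
C&=A_5R_4(0)A_4R_3(0):L_3\to L_5,\\
F(\lambda)&=A_6A_5R_4(\lambda)A_4R_3(\lambda)A_3R_2(\lambda)A_2:L_1\to L_6.
\end{align*}
None of these involves the $c_j$. Let $\varphi_j\in L_1$ be the $j$th column of $R_1(c_j)A_1$, and let $\psi_j\in L_6^*$ be the $j$th row of $c_j^{-1}A_7R_6(c_j)$. Passing from $(A_1,A_7)$ to the $\varphi_j$ and $\psi_j$ is a linear change of coordinates. Put $\F=(L_1\times L_6^*)^k$. Since $R_5(c_j)$ is the scalar $c_j^{-1}$, the scheme $\Sigma(S,H)\subset\E\times\F$ is defined by
\begin{equation}\label{eq: Sigma}
CX=0\qquad\text{and}\qquad f_j:=\psi_jF(c_j)\varphi_j=0\quad(1\le j\le k).
\end{equation}

We now define a subvariety of $\E$ on which $CX$ and $F$ both vanish. Write $L_t=K_t\oplus Q_t$ for $1\le t\le4$, as in the next table.
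\[
\begin{array}{c|cccc}
t&1&2&3&4\\ \hline
K_t&L_1&E\oplus\langle p\rangle&\langle p'\rangle&\langle p_1'',p_2''\rangle\\
Q_t&0&\langle q\rangle&\langle q_1',q_2'\rangle&\langle q''\rangle
\end{array}
\]
Each $R_t(\lambda)$ preserves $K_t$ and $Q_t$. For $t=2,3,4$, denote three of the four blocks of $A_t$ by
\[
\kappa_t:K_{t-1}\to K_t,\qquad \beta_t:K_{t-1}\to Q_t,\qquad \rho_t:Q_{t-1}\to Q_t.
\]
Let $\beta_5$ and $\rho_5$ be the restrictions of $A_6A_5$ to $K_4$ and $Q_4$, respectively. Define $Z\subset\E$ by
\begin{equation}\label{eq: Z}
\beta_2=\beta_3=\beta_4=\beta_5=0,\qquad \kappa_3|_E=0.
\end{equation}

We study $Z$ near one explicit point. Choose linearly independent $w_1,w_2\in L_5$, and let $z\in\E$ be given by the following maps.
\begin{itemize}
\item $A_2$ is an isomorphism of $L_1$ onto $K_2$.
\item $A_3(E)=0$, $A_3p=p'$, and $A_3q=q_1'$.
\item $A_4p'=p_1''+p_2''$, $A_4q_1'=p_1''+q''$, and $A_4q_2'=q''$.
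\item $A_5p_1''=w_1$, $A_5p_2''=0$, and $A_5q''=w_2$.
\item $A_6$ is surjective with kernel $\langle w_1\rangle$.
\end{itemize}
Then $z\in Z$, and $A_4$ is invertible at $z$. Differentials of functions on $\E$ are always taken at $z$. For a matrix of functions such as $\beta_t$, we write $\langle d\beta_t\rangle$ for the span of the differentials of its entries. We also put $\langle d\beta\rangle=\sum_{t=2}^5\langle d\beta_t\rangle$.

\begin{Lem}\label{lem: Z smooth}
The scheme $Z$ is smooth of codimension $6a+6$ at $z$.
\end{Lem}

\begin{proof}
The matrices $\beta_2,\beta_3,\beta_4$, and $\kappa_3|_E$ have $a+1$, $2(a+1)$, $1$, and $a$ entries. These entries are distinct coordinates of $A_2,A_3,A_4$. The $2(a+1)$ entries of $\beta_5$ depend only on $A_5$ and $A_6$, and their differentials are independent because $A_6$ is surjective at $z$. So the $6a+6$ equations \eqref{eq: Z} have independent differentials.
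\end{proof}

Let $\mathcal C$ be the conormal space of $Z$ at $z$. The next lemma shows that $F$ accounts for all of the equations $\beta_t=0$ to first order.

\begin{Lem}\label{lem: transfer}
The matrix $F(\lambda)$ vanishes on $Z$. Moreover, $\langle d\beta\rangle$ is spanned by the differentials $d(\psi F(\lambda)\varphi)$, where $\varphi\in L_1$, $\psi\in L_6^*$, and $\lambda$ ranges over the complex numbers which are not eigenvalues of $S_1,\dots,S_6$.
\end{Lem}

\begin{proof}
Expand $F$ into blocks. Each term starts in $K_1$ and must use some $\beta_t$ to reach $L_6$, so $F$ vanishes on $Z$. A term that uses a block $Q_{t-1}\to K_t$ contains at least two of the $\beta_t$, and so has zero differential at $z$. Hence the derivative of $F$ along a tangent vector is $F_2+F_3+F_4+F_5$, where
\begin{align*}
F_2&=\rho_5R_4\,\rho_4R_3\,\rho_3R_2\,\dot\beta_2,&
F_3&=\rho_5R_4\,\rho_4R_3\,\dot\beta_3R_2\,\kappa_2,\\
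F_4&=\rho_5R_4\,\dot\beta_4R_3\,\kappa_3R_2\,\kappa_2,&
F_5&=\dot\beta_5R_4\,\kappa_4R_3\,\kappa_3R_2\,\kappa_2.
\end{align*}
Here $R_t=R_t(\lambda)$, the blocks $\kappa_t$ and $\rho_t$ are evaluated at $z$, and $\dot\beta_t$ is the derivative of $\beta_t$. Thus the differentials in the statement lie in $\langle d\beta\rangle$. To see that they span it, we suppose that $F_2+F_3+F_4+F_5=0$ as a rational function of $\lambda$ and prove that every $\dot\beta_t$ is zero.

Let $\theta\in L_1^*$ be the coefficient of $p$ in $\kappa_2$. Then $\theta\ne0$, and
\[
R_3\kappa_3R_2\kappa_2=\frac{p'\otimes\theta}{(\lambda-\sigma(p'))(\lambda-\sigma(p))}.
\]
Only $F_5$ can have a pole at $\sigma(p_i'')$. Since $\kappa_4p'=p_1''+p_2''$, its residue there is a nonzero multiple of $\dot\beta_5(p_i'')\otimes\theta$. Taking $i=1,2$ gives $\dot\beta_5=0$.

Of the remaining terms, only $F_4$ can have a pole at $\sigma(p')$. Its residue is a nonzero multiple of $\rho_5\dot\beta_4(p')\otimes\theta$. The map $\rho_5$ is injective because $A_6w_2\ne0$, so $\dot\beta_4=0$.

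Next, only $F_2$ can have a pole at $\sigma(q)$. We have $\rho_3q=q_1'$ and $\rho_4q_1'=q''$, so the residue is a nonzero multiple of $\rho_5\rho_4\rho_3\dot\beta_2$, and $\rho_5\rho_4\rho_3$ is injective. Hence $\dot\beta_2=0$.

We are left with $F_3=0$. As $\rho_5R_4$ is injective on $Q_4$ and $R_2\kappa_2$ is an isomorphism onto $K_2$, we get $\rho_4R_3\dot\beta_3=0$. Write $\dot\beta_3=q_1'\otimes\eta_1+q_2'\otimes\eta_2$ with $\eta_i\in K_2^*$. The last equation says that
\[
\frac{\eta_1}{\lambda-\sigma(q_1')}+\frac{\eta_2}{\lambda-\sigma(q_2')}=0,
\]
and therefore $\dot\beta_3=0$.
\end{proof}

We turn to the equation $CX=0$. It has two branches near $z$, and both contain $Z$.

\begin{Lem}\label{lem: branches}
In a neighborhood of $z$ in $\E$ there are regular functions
\[
\xi_1,\dots,\xi_{2a},\qquad x_1,\dots,x_a,\qquad y_1,\dots,y_a
\]
with the following properties.
\begin{enumerate}
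\item The entries of $CX$ generate the same ideal as the $\xi_l$ and the products $y_ix_j$.
\item The differentials of these $4a$ functions are linearly independent.
\item All $4a$ functions vanish on $Z$.
\item $\mathcal C=\langle d\xi\rangle+\langle d\beta\rangle$.
\end{enumerate}
\end{Lem}

\begin{proof}
At $z$ the map $A_4$ is invertible and $A_5$ has rank two, so $C(z)$ has rank two. After constant changes of basis in $L_3$ and $L_5$, we may write
\[
C=\begin{bmatrix}C_{11}&C_{12}\\ C_{21}&C_{22}\end{bmatrix},\qquad
X=\begin{bmatrix}X_1\\ x\end{bmatrix},
\]
where $C_{11}$ is a $2\times2$ matrix that is invertible near $z$, and $x=(x_1,\dots,x_a)$ is a row. Put
\[
\xi=C_{11}X_1+C_{12}x,\qquad y=C_{22}-C_{21}C_{11}^{-1}C_{12}.
\]
Then $\xi$ has $2a$ entries and $y$ is a column with $a$ entries. Statement (1) follows from the identity
\begin{equation}\label{eq: Schur}
CX=\begin{bmatrix}\xi\\ C_{21}C_{11}^{-1}\xi+yx\end{bmatrix}.
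\end{equation}

By varying $A_3$ and $A_5$ we can vary $X$ and $C$ freely and independently, again because $A_4$ is invertible. Varying $X_1$, $x$, and $C_{22}$ then shows that $(\xi,x,y)$ is a submersion at $z$. This proves (2).

On $Z$ we have $X=0$, so $\xi$ and $x$ vanish there. Near $z$ the kernel of $A_6$ is a line, and the equation $\beta_5=0$ says that $A_5$ maps the plane $K_4$ into that line. Therefore $A_5$ and $C$ have rank at most two on $Z$, which means $y=0$. This proves (3).

By (3), the right side of (4) is contained in $\mathcal C$. Suppose a tangent vector at $z$ is annihilated by $\langle d\xi\rangle+\langle d\beta\rangle$, and let $\dot X$ be the derivative of $X$ along it. Since $\xi$, $x$, $y$, and $X$ vanish at $z$, differentiating \eqref{eq: Schur} gives $C(z)\dot X=0$. Since $\dot\beta_3=0$, the image of $\dot X$ lies in $K_3=\langle p'\rangle$. However,
\[
C(z)p'=\frac{w_1}{\sigma(p')\,\sigma(p_1'')}\ne0.
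\]
Thus $\dot X=0$. In particular the derivative of $\kappa_3|_E$ is zero, so the vector is tangent to $Z$. This proves (4).
\end{proof}

We can now describe the Hessenberg scheme.

\begin{Thm}\label{thm: local structure}
Let $a\ge1$ and $0\le e\le2a$, and let $(S,H)$ be as above with $(c_1,\dots,c_k)$ general. Then $\B(S,H)$ has a nonempty open subscheme isomorphic to the subscheme of a smooth variety $\Y$ defined by a product of ideals
\[
\cI_{\Y_1}\cdot\cI_{\Y_2}.
\]
Here $\Y_1$ and $\Y_2$ are smooth irreducible closed subvarieties of $\Y$ of codimension $\min\{a,e\}$, and their scheme-theoretic intersection is a smooth irreducible subvariety $\cZ^\circ$ of codimension $e$. In particular, $\Y_1=\Y_2=\cZ^\circ$ if $e\le a$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop: patch} it suffices to prove the statement for $\Sigma(S,H)$, since we may then multiply all of the varieties by an affine space.

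Let $\Omega$ be the irreducible variety of triples $(\lambda,\varphi,\psi)$ from Lemma~\ref{lem: transfer}. Define $\gamma:\Omega\to\mathcal C/\langle d\xi\rangle$ by sending a triple to the class of $d(\psi F(\lambda)\varphi)$. The target has dimension $4a+6=k+e$. The image of $\gamma$ spans it, by Lemmas~\ref{lem: transfer} and \ref{lem: branches}(4). Apply Lemma~\ref{lem: general position} to the zero subspace and to the images of $\langle dx\rangle$, $\langle dy\rangle$, and $\langle dx,dy\rangle$, which have dimensions $0$, $a$, $a$, and $2a$. We obtain a dense open subset of $\Omega^k$ on which all four conclusions hold. We shrink it so that the $k$ values of $\lambda$ are distinct. Its projection to $\C^k$ contains a dense open set, and we take $(c_1,\dots,c_k)$ in that set. Let $(c_j,\varphi_j^0,\psi_j^0)_{j=1}^k$ be a point of our open subset lying above it, and put
\[
\tilde z=\big(z,(\varphi_j^0,\psi_j^0)_{j=1}^k\big)\in\E\times\F.
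\]

The functions $\xi_l$, $x_j$, $y_i$, and $f_j$ all vanish on $Z\times\F$. This scheme is smooth at $\tilde z$, and its conormal space there is $\mathcal C$. Since $F$ vanishes at $z$, the differential of $f_j$ at $\tilde z$ is $d(\psi_j^0F(c_j)\varphi_j^0)$. Our choice of $\tilde z$ therefore gives the following codimensions in $\mathcal C$.
\[
\begin{array}{c|c}
\text{subspace of }\mathcal C&\text{codimension}\\ \hline
\langle d\xi,df\rangle&e\\
\langle d\xi,df,dx\rangle&\max\{e-a,0\}\\
\langle d\xi,df,dy\rangle&\max\{e-a,0\}\\
\langle d\xi,df,dx,dy\rangle&0
\end{array}
\]

From now on we work in a sufficiently small Zariski neighborhood of $\tilde z$, and we write $\cZ^\circ$ for the part of $Z\times\F$ inside it. The first row of the table says that the $2a+k$ functions $\xi_l$ and $f_j$ have independent differentials. They define a smooth variety $\Y$ containing $\cZ^\circ$ with codimension $e$. Let $\Y_1$ and $\Y_2$ be the subschemes of $\Y$ defined by $x=0$ and by $y=0$.

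If $e\le a$, the second and third rows and Remark~\ref{rem: Nakayama} show that $\Y_1=\Y_2=\cZ^\circ$ as schemes. If $e>a$, the same rows show that $\Y_1$ and $\Y_2$ are smooth of codimension $a$ in $\Y$. In both cases the last row gives $\Y_1\cap\Y_2=\cZ^\circ$ as schemes. All of these varieties are smooth at $\tilde z$, so after shrinking the neighborhood they are irreducible.

Finally, by \eqref{eq: Sigma} and Lemma~\ref{lem: branches}(1), the ideal of $\Sigma(S,H)$ is generated by the $\xi_l$, the $f_j$, and the products $y_ix_j$. So $\Sigma(S,H)$ is the subscheme of $\Y$ with ideal $(x_1,\dots,x_a)(y_1,\dots,y_a)=\cI_{\Y_1}\cdot\cI_{\Y_2}$.
\end{proof}

Let $\cZ$ denote the closure of $\cZ^\circ$ in $\B(S,H)$. Taking $e=a=m-1$ in the next corollary gives the theorem of the introduction.

\begin{Cor}\label{cor: multiplicity}
If $e\le a$, then $\cZ$ is an irreducible component of $\B(S,H)$ of multiplicity $e+1$. Along $\cZ^\circ$, the scheme $\B(S,H)$ is defined by $\cI_{\cZ^\circ}^2$ in a smooth variety of dimension $\dim(\cZ)+e$. In particular, the ideal of the patch $\N(S,H)$ is not radical when $1\le e\le a$, and \cite[Conjecture 5.4]{IP} is false.
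\end{Cor}

\begin{proof}
The open subscheme of Theorem~\ref{thm: local structure} is defined by $\cI_{\cZ^\circ}^2$. Its underlying set is the irreducible set $\cZ^\circ$, so $\cZ$ is an irreducible component. The ring $\cO_{\Y,\cZ^\circ}$ is a regular local ring of dimension $e$. If $\mathfrak m$ is its maximal ideal, then the local ring of $\B(S,H)$ at the generic point of $\cZ$ is $\cO_{\Y,\cZ^\circ}/\mathfrak m^2$, which has length $e+1$. The last assertion holds because $\cZ^\circ\subseteq\N(S,H)$.
\end{proof}

\section{The singular locus}\label{sec: singular}

The kernel of the Jacobian matrix of the patch equations is the Zariski tangent space of the scheme $\B(S,H)$. We now compare this space with the geometry of the variety $\B(S,H)_{\mathrm{red}}$.

\begin{Cor}\label{cor: singular}
In the setting of Theorem~\ref{thm: local structure}, the tangent space of $\B(S,H)$ has dimension $\dim(\cZ)+e$ at every point of $\cZ^\circ$. Furthermore:
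\begin{enumerate}
\item If $1\le e\le a$, then $\B(S,H)_{\mathrm{red}}$ is smooth along $\cZ^\circ$, while the whole component $\cZ$ lies in the singular locus of the scheme $\B(S,H)$.
\item If $a<e\le2a$, then $\cZ$ lies in exactly two irreducible components of $\B(S,H)_{\mathrm{red}}$, both of dimension $\dim(\cZ)+e-a$. In this case $\cZ$ is an irreducible component of the singular locus of $\B(S,H)_{\mathrm{red}}$.
\end{enumerate}
\end{Cor}

\begin{proof}
At a point of $\cZ^\circ$, the ideal $\cI_{\Y_1}\cdot\cI_{\Y_2}$ lies in the square of the maximal ideal. So $\B(S,H)$ and $\Y$ have the same tangent space there. Statement (1) follows from Corollary~\ref{cor: multiplicity}. In case (2), the variety has an open subset isomorphic to $\Y_1\cup\Y_2$. These two smooth irreducible varieties have dimension $\dim(\cZ)+e-a$ and meet exactly in $\cZ^\circ$, which is therefore the singular locus of their union.
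\end{proof}

\begin{Rem}\label{rem: cells}
A semisimple Hessenberg variety is paved by its Hessenberg--Schubert cells \cite{Tym06,Pre13}, so each irreducible component is the closure of a cell. If the tangent space of $\B(S,H)$ at a general point of a cell has the same dimension as the cell, then the closure of that cell is a component. Corollary~\ref{cor: singular}(1) shows that the converse fails, and that the tangent space can be larger by any prescribed amount.

The size of the excess does not settle the matter either. For any $e\ge2$, the choices $a=e$ and $a=e-1$ give subvarieties $\cZ$ along which the tangent space has the same excess $e$. The first is an irreducible component and the second is not.
\end{Rem}

\section{Examples and Applications}\label{sec: examples}

We begin with the smallest nonreduced member of the family.

\begin{example}\label{ex: double}
Let $a=e=1$, so that $k=9$ and $n=34$. The layers have dimensions $9,2,3,3,3,3,2,9$. We may take
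\[
S=\operatorname{diag}(c_1,\dots,c_9\mid 1,2\mid 0,3,4\mid 5,6,7\mid 8,9,10\mid 0,0,0\mid 11,12\mid c_1,\dots,c_9)
\]
with $c_1,\dots,c_9$ general; they can be chosen to be integers. The centralizer of $S$ is $GL_4\times GL_2^{\,9}\times GL_1^{\,12}$.

The eigenvalue $0$ contributes three equations, which near $z$ are equivalent to $\xi_1=\xi_2=y_1x_1=0$. Each $c_j$ contributes one equation $f_j=0$. On the smooth variety $\Y$ defined by $\xi_1$, $\xi_2$, and the $f_j$, both $x_1$ and $y_1$ are local equations for the divisor $\cZ^\circ$. The remaining equation is then equivalent to $x_1^2=0$, so $\cZ$ is a double component.

This component has the expected dimension. Indeed, in the notation of Proposition~\ref{prop: patch} we have $\dim(\E\times\F)+N=\dim(H/\fb)$ and $N'=3+9=12$, and $Z$ has codimension $12$ in $\E$ at $z$.
\end{example}

Components of the expected dimension are of special interest, because they appear in limits of regular semisimple Hessenberg varieties. Their multiplicities are unbounded as well.

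\begin{Cor}\label{cor: degeneration}
For each $d\ge1$ there exist a semisimple $S\in\mathfrak{gl}_{34d}(\C)$ and a Hessenberg space $H$ containing the standard one, such that $\B(S,H)$ has a component $\cZ$ of the expected dimension and of multiplicity $2^d$. If $S'$ is regular semisimple, then $\cZ$ occurs with multiplicity $2^d$ in the flat limit, as $\tau\to0$, of the smooth varieties $\B(S+\tau S',H)$.
\end{Cor}

\begin{proof}
Place $d$ copies of the layers of Example~\ref{ex: double} one after another. Add a different scalar to the diagonal matrix of each copy, so that no two copies share an eigenvalue. Adding a scalar does not change the equations \eqref{eq: layered}, and the maps $A_t$ joining consecutive copies appear in none of them. So the new scheme $\Sigma(S,H)$ is the product of an affine space with $d$ copies of the old one. By Proposition~\ref{prop: patch}, an open subscheme of $\B(S,H)$ is defined in a smooth variety by $t_1^2=\cdots=t_d^2=0$, where the $t_i$ have independent differentials. This gives a component $\cZ$ of multiplicity $2^d$. It has the expected dimension by the count in Example~\ref{ex: double}, with $12$ replaced by $12d$.

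Now consider the family of all Hessenberg schemes for $H$,
\[
\{(gB,Y)\in\B\times\fg: g^{-1}Yg\in H\}\longrightarrow\fg.
\]
Its source is a vector bundle over $\B$, and so is smooth of dimension $\dim(\fg)+\dim(H/\fb)$. At a general point of $\cZ$ the fiber has dimension $\dim(H/\fb)$. A morphism of smooth varieties is flat wherever the fiber dimension equals the difference of the dimensions \cite[Theorem 23.1]{Mat86}. Hence the restriction of the family to the line $\{S+\tau S'\}$ is flat near such a point, and there the flat limit agrees with the fiber $\B(S,H)$. All but finitely many points of this line are regular semisimple, so the nearby fibers are smooth by \cite{DPS92}.
\end{proof}

Our construction leaves two restricted forms of the conjecture undecided. First, it uses an eigenvalue of multiplicity at least four, and we do not know whether $\B(S,H)$ is generically reduced when all multiplicities are smaller. Second, Corollary~\ref{cor: degeneration} controls the dimension of one component only. We do not know whether a semisimple Hessenberg scheme in type $A$ can be nonreduced when all of its components have the expected dimension.

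\end{document}
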